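\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:rational}}
\newtheorem*{corA}{Corollary~\ref{cor:poincare}}
\newtheorem*{corB}{Corollary~\ref{cor:mazur}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newcommand{\mainstatement}{Let $K$ and $J$ be knots, let $L=K\#-J$, and let $n\neq 0$.
\begin{itemize}
\item[a.] Some pattern $P$ of winding number $n$ satisfies $P(K)=P(J)$ in $\C$ if and only if $X(L)$ contains a smooth sphere of degree $n$.
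\end{itemize}
If $P$ is such a pattern, then $L$ is smoothly slice in a closed $4$-manifold $Z$ with the following properties.
\begin{itemize}
\item[b.] $Z$ is a spin rational homology sphere with $H_1(Z)\cong\Z/n$, and surgery on one circle turns $Z$ into $S^2\times S^2$.
\item[c.] If $P$ has strong winding number $\pm1$, then $Z$ is a homotopy sphere and $Z\#(S^2\times S^2)\cong S^2\times S^2$.
\item[d.] If $P$ is meridional and $J=U$, then $X(K)\#Z\cong X(K)$ relative to the boundary, and $Z\#Z\cong Z\cong -Z$.
\end{itemize}}

\newcommand{\rationalstatement}{Let $\N\subset\C^{top}$ be the subgroup generated by all $K\#-J$ such that $P(K)=P(J)$ in $\C^{top}$ for some pattern $P$ of non-zero winding number. The kernel of $\C\to\C^{\frac12}$ contains a subgroup $G\cong\Z^\infty$ that injects into $\C^{top}/\N$. In particular, every satellite operator of non-zero winding number is injective on every coset of $G$, even as a function to $\C^{top}$.}

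\newcommand{\poincarestatement}{If no exotic $4$-sphere satisfies $Z\#Z\cong Z$, then every meridional operator is weakly injective on $\C$. If every homotopy sphere $Z$ with $Z\#(S^2\times S^2)\cong S^2\times S^2$ embeds smoothly in $S^4$ after removal of an open ball, then every operator of strong winding number $\pm1$ is injective on $\C$.}

\newcommand{\mazurstatement}{Let $P$ be the Mazur pattern and suppose that $P(K)$ is smoothly slice. Then every multiple of $K$ bounds smooth null-homologous disks in a single punctured $\CP$ and in a single punctured $-\CP$. In particular the Rasmussen invariant of $K$ is zero.}

\title{Injectivity of satellite operators and spheres in knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot $P$ in a solid torus acts on concordance classes by $K\mapsto P(K)$. Cochran, Davis and Ray proved that if $P$ has winding number $n\neq0$, then $P(K)$ determines $K$ up to $\Z[\frac1n]$-concordance. They also proved that strong winding number one operators are injective on smooth concordance if the smooth $4$-dimensional Poincar\'e Conjecture holds. We give the exact form of the first result for smooth concordance: some operator of winding number $n$ identifies $K$ with $J$ if and only if the zero trace of $K\#-J$ contains a sphere representing $n$ times a generator. For even $n$ this is strictly stronger than $\Z[\frac1n]$-concordance. Indeed, there is an infinite rank group of $\Z[\frac12]$-slice knots on each coset of which every operator of non-zero winding number is injective. We also weaken the Poincar\'e hypothesis. For example, if $P$ is unknotted with winding number one and $P(K)$ is slice, then $K$ is slice in a homotopy sphere $Z$ with $Z\#Z\cong Z$.
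\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{pattern} is an oriented knot $P$ in the solid torus $ST=S^1\times D^2$. Tying $ST$ into a knot $K$, without twisting, carries $P$ to the \textbf{satellite} $P(K)$. The construction respects concordance, and the resulting function on concordance classes is a \textbf{satellite operator}. This paper asks how much of $K$ can be recovered from $P(K)$.

We write $\C$ and $\C^{top}$ for the smooth and topological concordance groups, and $\C^{\frac1n}$ for the group of knots modulo smooth concordance in $\Z[\frac1n]$-homology cobordisms from $S^3$ to itself. The unknot is $U$ and the inverse of $K$ is $-K$. An operator is \textbf{weakly injective} if $P(K)=P(U)$ forces $K=0$. Let $\widetilde P=P(U)$ and let $\eta$ be the meridian of $ST$. The \textbf{winding number} of $P$ is the linking number of $\widetilde P$ with $\eta$. If $\eta$ normally generates $\pi_1(S^3-\widetilde P)$, then $P$ has \textbf{strong winding number} $\pm1$.

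Cochran, Davis and Ray \cite[Theorem 5.1]{CDR}, building on \cite{CFHH}, proved that an operator of winding number $n\ne0$ is injective on $\C^{\frac1n}$. For strong winding number $\pm1$ they obtained injectivity on $\C^{top}$ and on concordance in homotopy cylinders, hence on $\C$ if the smooth $4$-dimensional Poincar\'e Conjecture is true. Davis and Ray recovered these results from a group action \cite{DR}. Certain special operators, such as the dualizable ones, are injective on $\C$ because they have inverses \cite{DR,MP}. Two questions remain about the general theorem: whether $\Z[\frac1n]$-concordance is all that a satellite remembers, and how much of the Poincar\'e Conjecture is needed.

We approach both through the \textbf{trace} $X(L)$, obtained from $B^4$ by attaching a zero-framed $2$-handle along a knot $L$. An embedded $2$-sphere in $X(L)$ has \textbf{degree} $n$ if it represents $n$ times a generator of $H_2(X(L))\cong\Z$. We say that $L$ is \textbf{slice in} a closed oriented $4$-manifold $Y$ if $-X(L)$ has an orientation-preserving embedding in $Y$. Equivalently, $L$ bounds a disk in punctured $Y$ that induces the zero framing. The framing condition is automatic if the disk is rationally null-homologous.

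\begin{defn}
A pattern $P$ is \textbf{meridional} if $\eta$ is freely homotopic in $S^3-\widetilde P$ to a meridian of $\widetilde P$, with either orientation.
\end{defn}

This class contains all patterns of winding number $\pm1$ with $\widetilde P$ unknotted, such as the Mazur pattern. In the main theorem, $\cong$ between manifolds denotes orientation-preserving diffeomorphism.

\begin{thmA}
\mainstatement
\end{thmA}

Since part a.\ is an equivalence, it is the strongest conclusion about $K$ and $J$ that holds for all patterns of winding number $n$. By part b.\ it implies that $K=J$ in $\C^{\frac1n}$. For even $n$ it is much more restrictive, by the next theorem.

\begin{thmB}
\rationalstatement
\end{thmB}

Each of these cosets is a single point of $\C^{\frac1n}$ when $n$ is even, so the theorem of \cite{CDR} does not apply to them. Particular satellites of rationally slice knots have been distinguished in $\C$ by Floer homology \cite{HKPS,DKMPS}. Theorem~\ref{thm:rational} treats all patterns of non-zero winding number at once, and holds topologically.

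Parts c.\ and d.\ replace the Poincar\'e Conjecture by hypotheses that allow exotic spheres to exist.

\begin{corA}
\poincarestatement
\end{corA}

Part d.\ also has unconditional consequences in standard smooth manifolds.

\begin{corB}
\mazurstatement
\end{corB}

We do not prove that all operators of winding number one are injective on $\C$. By part a., that statement is equivalent to the assertion that every $0$-shake slice knot is slice \cite[Problem 1.41]{Kirby}.

For $n=\pm1$, part a.\ is essentially due to Cochran and Ray, who characterized shake slice knots by satellites \cite{CR}. Section~\ref{sec:satspheres} adapts their method to all $n$, and the passage from two knots to one is taken from \cite{CDR}. The main new arguments are those for part d.\ and Theorem~\ref{thm:rational}. Corollary~\ref{cor:mazur} is related to work of Nakamura \cite{Nak}, who used trace embeddings to prove vanishing of the Rasmussen invariant for knots arising from certain zero surgery homeomorphisms. Theorem~\ref{thm:rational} uses the $\rho$-invariant method of Cochran, Orr and Teichner \cite{COT}, together with Stallings' exact sequence \cite{St} applied to an infinite cyclic cover.

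Sections~\ref{sec:patterns}--\ref{sec:proof} prove the main theorem. Section~\ref{sec:rational} treats rationally slice knots, and Section~\ref{sec:questions} lists some problems.

\section{Satellite knots and meridional patterns}\label{sec:patterns}

Let $E(A)$ be the exterior of a knot $A$. Suppose that $c$ is an oriented unknot in the complement of a link in $S^3$. \textbf{Infection} along $c$ by $A$ replaces a neighborhood of $c$ by $E(A)$, matching the longitude of $c$ with the meridian of $A$, and the meridian of $c$ with the reversed longitude of $A$. The ambient manifold is still $S^3$, and the strands that cross a spanning disk of $c$ become tied into $A$. Infection along a meridian of a knot is connected sum.

Embed $ST$ in $S^3$ in the standard way. A pattern is then the same as a link $(\widetilde P,\eta)$ with $\eta$ unknotted, and $P(A)$ results from infecting $\widetilde P$ along $\eta$. A meridional pattern has strong winding number $\pm1$, since a meridian normally generates a knot group. If $\widetilde P$ is unknotted then its group is $\Z$, so winding number $\pm1$ makes $P$ meridional.

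Apart from its last assertion, the following lemma comes from \cite{CDR}.

\begin{lem}\label{lem:translate}
Given a pattern $P$ and knots $A$ and $B$, there is a pattern $R$ of the same winding number with $R(K)=P(A\#K)\#B$ for all $K$. If $P$ has strong winding number $\pm1$, then so does $R$. If $P$ is meridional and $A=U$, then $R$ is meridional.
\end{lem}

\begin{proof}
Infect $\widetilde P$ by $A$ along a parallel copy of $\eta$, and add $B$ as a local knot. Together with $\eta$ this defines $R$.

Killing $\eta$ in the group of $P(A)$ kills the image of $\pi_1(E(A))$, and leaves the quotient of $\pi_1(S^3-\widetilde P)$ by the normal closure of $\eta$. So if $P$ has strong winding number $\pm1$, the meridian of $P(A)$ lies in the normal closure of $\eta$. The exterior of $P(A)$ embeds in that of $\widetilde R=P(A)\#B$, preserving $\eta$ and the meridian. Both remaining assertions follow.
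\end{proof}

\section{Knot concordance and spheres in traces}\label{sec:spheres}

Fix a knot $L$. Write $X=X(L)$ and $M=M(L)=\partial X$. The meridian $\mu\subset M$ of $L$ is the belt circle of the $2$-handle. Turned upside down, $X$ is built on $M$ from a $2$-handle along $\mu$ and a $4$-handle.

Let $S$ be a smooth or locally flat sphere of degree $n\neq0$ in the interior of $X$. The intersection form of $X$ vanishes, so $S$ has a neighborhood $S^2\times D^2$ (see \cite[Section 9.3]{FQ} for the locally flat case). Define
\[
W=\bigl(X-\operatorname{int}(S^2\times D^2)\bigr)\cup (B^3\times S^1),\qquad \gamma=\{0\}\times S^1,\qquad Z=W\cup_M -X.
\]
These manifolds are smooth if $S$ is. The knot $L$ is slice in $Z$, and $W$ is the exterior of the slice disk. We have $\pi_1(W)\cong\pi_1(X-S)$, with $\gamma$ corresponding to a meridian of $S$. Since $X$ is simply connected, $\gamma$ normally generates $\pi_1(W)$.

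\begin{prop}\label{prop:surgery}
The manifolds $W$ and $Z$ have the following properties.
\begin{itemize}
\item[1.] $W$ is a rational homology circle, $H_1(W)\cong\Z$ is generated by $\gamma$, and $[\mu]=\pm n[\gamma]$.
\item[2.] $Z$ is a spin rational homology sphere with $H_1(Z)\cong\Z/n$, and surgery on $\gamma$ turns it into $S^2\times S^2$.
\item[3.] If $S$ is smooth and $\mu$ normally generates $\pi_1(W)$, then $Z$ is a homotopy sphere and $Z\#(S^2\times S^2)\cong S^2\times S^2$.
\end{itemize}
\end{prop}

\begin{proof}
The group $H_1(X-S)$ is the cokernel of the map $H_2(X)\to\Z$ given by intersection with $S$, and this map is zero. The cocore of the $2$-handle meets $S$ algebraically $\pm n$ times, so $[\mu]=\pm n[\gamma]$. Thus $H_3(W;\Q)\cong H^1(W,M;\Q)=0$. Since $\chi(W)=\chi(X)-2=0$, also $H_2(W;\Q)=0$.

The double of $X$ is $S^2\times S^2$. Indeed, its diagram consists of $L$ and a meridian, both zero-framed, and slides over the meridian unknot $L$. So $Z$ is obtained from $S^2\times S^2$ by surgery on $S$, and surgery on $\gamma$ reverses this. Both spin structures on $S^2\times S^1$ extend over $B^3\times S^1$, so $Z$ is spin. The group $\pi_1(Z)$ is the quotient of $\pi_1(W)$ by the normal closure of $\mu$. Hence $H_1(Z)\cong\Z/n$, and $\chi(Z)=2$ gives $b_2(Z)=0$.

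Under the last hypothesis $Z$ is simply connected, so it is a homotopy sphere and $\gamma$ is an unknotted circle in it. Surgery on $\gamma$ is then connected sum with an $S^2$-bundle over $S^2$. The bundle is trivial because the result is spin.
\end{proof}

We obtain more by comparing surgery on $\gamma$ with surgery on $\mu$ inside $W$.

\begin{prop}\label{prop:absorb}
Suppose that $S$ is smooth and that $\mu$ is freely homotopic to $\gamma^{\pm1}$ in $W$. Then $X\#Z\cong X$ relative to the boundary, and $Z\#Z\cong Z\cong -Z$. Moreover $Y\#Z\cong Y$ for every connected oriented smooth $4$-manifold $Y$ in which $X$ embeds smoothly, with either orientation.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:surgery}, $Z$ is a homotopy sphere. Take a collar $M\times[0,1]$ of $\partial W=M\times\{1\}$ and put $\mu'=\mu\times\{\frac12\}$. Frame $\mu'$ by the collar direction and the framing of the upside-down $2$-handle of $X$. Surgery on $\mu'$ glues in $D^2\times S^2$. Divide the factor $S^2$ into the hemispheres on the two sides of $M\times\{\frac12\}$. Each half of the collar then acquires a $2$-handle along $\mu$, and becomes a copy of $X$ minus a ball. The two halves are joined along $S^3$. The inner half completes the rest of $W$ to $Z$ minus a ball. Therefore surgery on $\mu'$ turns $W$ into $Z\#X$, relative to $M$.

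Surgery on $\gamma$, suitably framed, turns $W$ into $X$. Homotopic circles in a $4$-manifold are isotopic, so an ambient isotopy fixed near $M$ carries $\gamma$ to $\mu'$. We must check that it matches the two framings.

A circle in $W$ has two framings, and a given spin structure extends over the surgery for exactly one of them. The unique spin structures on $X$ and on $Z\#X$ each induce a spin structure on $W$. These two restrict to the same structure on $M$, namely the one that extends over $X$. Since $H^1(W;\Z/2)\to H^1(M;\Z/2)$ is injective, they are equal. So the framings agree, and $X\cong X\#Z$ relative to $M$.

This diffeomorphism may be applied inside any manifold that contains $\pm X$. Applied to $Z=W\cup -X$, it gives $Z\cong Z\#-Z$. Reversing orientations gives $-Z\cong -Z\#Z$. Hence $Z\cong-Z$ and $Z\cong Z\#Z$. The statement about $Y$ follows in the same way.
\end{proof}

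\section{Satellite knots and spheres in traces}\label{sec:satspheres}

We now pass from patterns to spheres and back. Write $X(L)=B^4\cup h$, where $h=D^2\times D^2$ is attached along $S^1\times D^2=ST$.

\begin{prop}\label{prop:forward}
Let $R$ be a pattern of winding number $n\neq0$ such that $R(U)$ and $R(L)$ are smoothly (respectively, topologically) slice. Then $X(L)$ contains a smooth (respectively, locally flat) sphere $S$ of degree $n$. If $R$ has strong winding number $\pm1$, then $\mu$ normally generates $\pi_1(X(L)-S)$. If $R$ is meridional, then $\mu$ is freely homotopic in $X(L)-S$ to a meridian of $S$.
\end{prop}

\begin{proof}
Draw $R$ in the attaching region of $h$. As a knot in $\partial B^4$ it is $R(L)$, because the handle is zero-framed. As a knot in $\partial h$ it is $R(U)$, up to orientations. So it bounds a disk on each side, and we let $S$ be the union of these disks. The belt circle $\mu$ is isotopic to $\eta$ in $\partial h-R$. Hence $S$ meets the cocore algebraically $\pm n$ times. The last two assertions follow from the inclusion $\partial h-R\subset X(L)-S$, which takes a meridian of $R$ to a meridian of $S$.
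\end{proof}

\begin{prop}\label{prop:converse}
If $X(L)$ contains a smooth sphere of degree $n\neq0$, then there is a pattern $R$ of winding number $n$ such that $R(U)$ and $R(-L)$ are smoothly slice.
\end{prop}

\begin{proof}
Make the sphere $S$ transverse to the cocore, and isotope it to meet $h$ in $k$ parallel copies of the core. Then $F=S\cap B^4$ is a connected planar surface. Its boundary $L^{(k)}$ consists of $k$ untwisted parallels of $L$. Orient $S$ so that the algebraic number of these parallels is $n$. For any knot $A$, let $A^{(k)}$ denote $k$ untwisted parallels of $A$, oriented in the same way.

Put $F$ in normal form for the radial function \cite{KSS}. Moving inward, an unlink $O$ split from $L^{(k)}$ is born, then disjoint bands are attached, and finally an unlink is capped off. Since $F$ is connected, some of the bands join the components of $L^{(k)}\sqcup O$ along a spanning tree. Attach these bands first. This produces a level at which the cross-section is a knot $K'$. The part of $S$ outside this level is one side of $K'$ in $S$, so the part inside is a disk. Thus $K'$ is slice.

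We may assume that $O$ lies in a ball disjoint from the solid torus neighborhood of $L$ that contains $L^{(k)}$. Choose a meridian disk $d$ of that solid torus, missing the feet of the bands and transverse to their cores. If the bands are thin, they meet $d$ in disjoint interior arcs. Choose a subdisk $d'\subset\operatorname{int}d$ that contains the $k$ points of $L^{(k)}\cap d$ and misses those arcs. Its boundary $\eta$ is isotopic to $\partial d$ in the complement of $L^{(k)}\sqcup O$. Orient $\eta$ as a meridian of $L$, and let $R$ be the pattern $(K',\eta)$.

The winding number of $R$ is $n$, and $R(U)=K'$. The bands miss $d'$, so $R(A)$ is obtained from $(L\#A)^{(k)}\sqcup O$ by attaching bands along a spanning tree. When $A=-L$ this link is slice, by parallel copies of a slice disk for $L\#-L$. Its slice disks and the bands together form a slice disk for $R(-L)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

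\begin{thm}\label{thm:main}
\mainstatement
\end{thm}

\begin{cor}\label{cor:poincare}
\poincarestatement
\end{cor}

\begin{cor}\label{cor:mazur}
\mazurstatement
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $P(K)=P(J)$. Lemma~\ref{lem:translate} provides a pattern $R$ of winding number $n$ with
\begin{equation}\label{eq:reduction}
R(A)=P(J\#A)\#-P(J).
\end{equation}
Then $R(U)$ is slice, and $R(L)$ is concordant to the slice knot $P(K)\#-P(J)$. Proposition~\ref{prop:forward} gives a smooth sphere $S$ of degree $n$ in $X(L)$.

Conversely, given such a sphere, take a pattern $R'$ as in Proposition~\ref{prop:converse}. Use Lemma~\ref{lem:translate} to define $P(A)=R'(-K\#A)$. In $\C$ we have $P(K)=R'(U)=0$ and $P(J)=R'(-L)=0$. This proves a.

Now form $Z$ from the sphere $S$ of the first paragraph, as in Section~\ref{sec:spheres}. Part b.\ is Proposition~\ref{prop:surgery}(2). If $P$ has strong winding number $\pm1$ then so does $R$, and c.\ follows from Propositions~\ref{prop:forward} and~\ref{prop:surgery}(3). If $P$ is meridional and $J=U$ then $R$ is meridional, and d.\ follows from Propositions~\ref{prop:forward} and~\ref{prop:absorb}.
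\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poincare}]
Apply part d.\ or part c., respectively. In each case the hypothesis implies that $X(L)$ embeds smoothly in $S^4$. The complement of a smooth ball in $S^4$ is a standard ball, so $L$ is slice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mazur}]
The Mazur pattern is meridional and $P(U)=U$, so part d.\ applies. One crossing change turns $P$ into the core of $ST$. Hence $K$ bounds an immersed disk in $B^4$ with one double point. Blowing up this point with the appropriate sign gives a null-homologous disk in a punctured $\pm\CP$. So $X(K)$ embeds in $\CP$, and Proposition~\ref{prop:absorb} gives $\CP\#Z\cong\CP$ and $-\CP\#Z\cong-\CP$. Every multiple of $K$ is slice in $Z$, because $Z\#Z\cong Z\cong-Z$. A disk in the summand $Z$ is null-homologous. Finally, a knot with null-homologous disks in both orientations of $\CP$ has Rasmussen invariant zero \cite{MMSW}.
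\end{proof}

\section{Extension to rationally slice knots}\label{sec:rational}

\begin{thm}\label{thm:rational}
\rationalstatement
\end{thm}

The slice disk exteriors of Section~\ref{sec:spheres} have torsion-free first homology. We begin with the consequence of this that we need. Given a homomorphism $e$ from a fundamental group to $\Z$, let $\CC_\zeta$ denote the local system with holonomy $\zeta^e$.

\begin{lem}\label{lem:acyclic}
If $L\in\N$, then $M(L)$ bounds a compact oriented topological $4$-manifold $W$ with the following properties. It is a rational homology circle. There is an epimorphism $e:\pi_1(W)\to\Z$ with $n=e(\mu)>0$. There is a root of unity $\zeta$ with $\zeta^n=-1$ and $H_*(W;\CC_\zeta)=0$.
\end{lem}

\begin{proof}
Let $Y$ be a compact connected manifold with $H_1(Y)=\Z$, and let $\omega\neq1$ have order a power of $2$. By the exact sequence of the infinite cyclic cover, $T-1$ acts surjectively on the finitely generated module $H_1(Y;\Z[T^{\pm1}])$. So this module is annihilated by an integral Laurent polynomial $p$ with $p(1)=1$. The minimal polynomial of $\omega$ takes the value $2$ at $1$, so $p(\omega)\neq0$. Hence
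\begin{equation}\label{eq:low}
H_0(Y;\CC_\omega)=H_1(Y;\CC_\omega)=0.
\end{equation}
If $Y$ is an integral homology circle, the same argument applies in every degree.

The generating set of $\N$ is closed under inversion. By \eqref{eq:reduction} and Proposition~\ref{prop:forward}, $L$ is therefore topologically concordant to $L_1\#\cdots\#L_k$, where $X(L_i)$ contains a locally flat sphere of degree $n_i\ne0$. Form $W_i$ and $Z_i$ as in Section~\ref{sec:spheres}. Then $L$ is topologically slice in $Z_1\#\cdots\#Z_k$. The exterior $W$ of the disk is obtained by gluing the $W_i$ along solid torus neighborhoods of meridians, and then attaching the exterior of the concordance along a knot exterior. So $W$ is a rational homology circle in which $\mu$ has infinite order. Let $e$ be the projection to $H_1(W)/\text{torsion}$, with the sign chosen so that $n=e(\mu)>0$. Choose $\zeta$ of $2$-power order with $\zeta^n=-1$.

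On $W_i$ the local system has the form $\CC_\omega$ with $\omega^{n_i}=-1$. It is non-trivial on $\partial W_i$, so \eqref{eq:low} gives $H_1(W_i,\partial W_i;\CC_{\omega^{\pm1}})=0$. By duality $H_3(W_i;\CC_\omega)=0$, and then $H_2(W_i;\CC_\omega)=0$ because $\chi(W_i)=0$. The remaining piece and the gluing regions are integral homology circles with holonomy $-1$, so they are acyclic too. The Mayer--Vietoris sequence completes the proof.
\end{proof}

Our obstruction is the von Neumann invariant $\rho(M,\phi)\in\mathbb{R}$ of a closed oriented $3$-manifold $M$ and a homomorphism $\phi:\pi_1(M)\to\Gamma$. Here $\Gamma$ will be \textbf{PTFA}, meaning that it has a finite normal series with torsion-free abelian quotients. Let $\rho_0(A)$ be the average of the Levine--Tristram signature function of $A$. We use three known facts.

\begin{itemize}
\item[($\rho$1)] If $M(L)$ bounds a compact oriented topological rational homology circle $W$ in which $\mu$ is rationally non-zero, and $\phi$ extends over $W$, then $\rho(M(L),\phi)=0$ \cite[Theorem 4.2]{COT}.
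\item[($\rho$2)] Suppose that $L$ results from a knot $L_0$ by infection along the components of an unlink by knots $A_i$. If each $\phi(\pi_1(E(A_i)))$ is abelian and non-trivial, then $\rho(M(L),\phi)=\rho(M(L_0),\phi_0)+\sum\rho_0(A_i)$, where $\phi_0$ is the induced homomorphism \cite[Lemma 2.3]{CHL}.
\item[($\rho$3)] There is a constant $C$ such that $|\rho(M(L),\phi)|\leq C\operatorname{cr}(L)$ for all $L$ and $\phi$, where $\operatorname{cr}$ is the crossing number \cite[Theorem 1.9]{Cha}.
\end{itemize}

We now construct the generators of $G$. For a prime $m$, let $J_m$ be the genus one two-bridge knot with Seifert matrix $\left(\begin{smallmatrix}m&1\\0&-m\end{smallmatrix}\right)$. It is strongly negative amphichiral, so it is zero in $\C^{\frac12}$ by a theorem of Kawauchi \cite{Kaw}. Its Alexander polynomial is $\Delta_m(s)=m^2(s-1)^2-s$. These polynomials are pairwise coprime and have no roots on the unit circle. Moreover
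\[
\Delta_m(t^2)=f_+(t)f_-(t),\qquad f_\pm(t)=mt^2\pm t-m.
\]
The two roots of $f_+$ have product $-1$, and so do the two roots of $f_-$.

\begin{lem}\label{lem:irreducible}
For each $n\geq1$, the polynomials $f_\pm(T^n)$ are irreducible over $\Q$.
\end{lem}

\begin{proof}
The discriminant $4m^2+1$ is not a square, so $f_\pm$ is irreducible. Its Newton polygon at $m$ shows that it has a root $z\in\Q_m$ of valuation one. Then $T^n-z$ is an Eisenstein polynomial over $\Q_m$, so it is irreducible over the subfield $\Q(z)$. Its roots therefore have degree $2n$ over $\Q$.
\end{proof}

Let $(\widetilde Q,\eta)$ be the $(2,1)$-cable pattern, both of whose components are unknotted. Choose a ball that meets this link in a trivial tangle with one arc from each component. Let $c$ be a Borromean ring around the two arcs. Thus $c$ represents the commutator of their meridians, and it bounds a disk in the complement of either arc alone. Let $R_m=Q(J_m)$, and let $A_m$ be a connected sum of enough right-handed trefoils that
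\begin{equation}\label{eq:large}
|\rho_0(A_m)|>C\operatorname{cr}(R_m).
\end{equation}
Infection along $c$ by $A_m$ leaves both components unknotted. So it produces a pattern $Q_m$ of winding number two with $Q_m(U)=U$. Define
\[
K_m=Q_m(J_m).
\]
Then $K_m=Q_m(U)=0$ in $\C^{\frac12}$, and $K_m$ has Alexander polynomial $\Delta_m(t^2)$. We may also view $K_m$ as the result of infecting $R_m$ along $c$ by $A_m$. In the group of $R_m$, the curve $c$ is conjugate to $[\lambda,y]^{\pm1}$. Here $\lambda$ is a longitude of the companion $J_m$ and $y$ is a meridian of $R_m$, each with some orientation and basing.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $G$ be generated by the $K_m$. It suffices to show that no non-trivial linear combination $L$ of the $K_m$ lies in $\N$. Suppose that one does. Replacing $L$ by $-L$ if necessary, write $L=aK_m\#L'$, where $a>0$ and $L'$ involves only primes other than $m$. Take $W$, $e$, $n$ and $\zeta$ from Lemma~\ref{lem:acyclic}, and use $e$ to define homology with coefficients in $\Lambda=\Q[T^{\pm1}]$.

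We first construct $\Gamma$. Form $V$ by attaching to $W$, along $E(L')\subset M(L)$, the mapping cylinder of a homology equivalence $E(L')\to S^1$. Then $e$ extends over $V$. Both $E(L')$ and $S^1$ are acyclic for holonomy $-1$, so $H_*(V;\CC_\zeta)=0$. In particular $H_*(V;\Lambda)$, like $H_*(W;\Lambda)$, is a torsion module and has finite dimension over $\Q$. Put
\[
\pi=\pi_1(V),\quad N=\ker e\subset\pi,\quad N_2=[N,N],\quad N_3=[N,N_2],\quad \A=H_1(N;\Q)=H_1(V;\Lambda).
\]
Let $\Gamma$ be the quotient of $\pi/N_3$ by the torsion subgroup of the nilpotent group $N/N_3$. It has a torsion-free nilpotent normal subgroup with quotient $\Z$, so it is PTFA. Let $\phi:\pi_1(M(L))\to\Gamma$ be the induced map. Fix one of the $a$ summands $K_m$. We will show that its infection curve is non-trivial in $\Gamma$.

\smallskip
\noindent\emph{Step 1: the companion is visible in $\A$.} The summand contributes a submanifold $E(J_m)\subset M(L)$, whose meridian has $e=2n$. Hence
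\[
H_1(E(J_m);\Lambda)\cong\Lambda/(f_+(T^n))\oplus\Lambda/(f_-(T^n)).
\]
Let $\B$ be the image of this module in $\A$. We claim that $\B\neq0$.

Since $H_2(W;\Lambda)$ is torsion, the Blanchfield pairing of $M(L)$ vanishes on the kernel of $H_1(M(L);\Lambda)\to H_1(W;\Lambda)$. Indeed, the equivariant linking number of two cycles that bound in $W$ equals the intersection number of the bounding chains, which lies in $\Lambda$. On classes from $E(J_m)$ the pairing can be computed inside $E(J_m)$. There it is the Blanchfield pairing of $J_m$ with $s=T^{2n}$, and so it is not identically zero. Thus $H_1(E(J_m);\Lambda)$ has non-zero image in $H_1(W;\Lambda)$. The kernel of $H_1(W;\Lambda)\to\A$ is a quotient of $H_1(E(L');\Lambda)$, whose order is coprime to $\Delta_m(T^{2n})$. This proves the claim.

By Lemma~\ref{lem:irreducible}, for at least one sign every root of $f_\pm(T^n)$ is an eigenvalue of $T$ on $\B$. Choose such a root $\alpha$ with $|\alpha|>1$, and put $\beta=\zeta/\alpha$. Then $\beta^n=-1/\alpha^n$ is the other root of the same polynomial $f_\pm$. So $\beta$ is also an eigenvalue of $T$ on $\B$.

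\smallskip
\noindent\emph{Step 2: its longitude survives in $N_2/N_3$.} Write $\lambda=[u,v]$, where $u$ and $v$ generate the fundamental group of a genus one Seifert surface for $J_m$. They lie in $N$. They form a basis of the rational Alexander module of $J_m$, because the Seifert matrix is invertible over $\Q$. After complexifying that module we may write $u\wedge v=x\wedge x'$, where $x$ and $x'$ are eigenvectors for $s$ whose eigenvalues have modulus greater than and less than one, respectively.

The images of $x$ and $x'$ generate $\B\otimes\CC$ as a module, and $T$ is diagonalizable on $\B\otimes\CC$. So $x$ has a non-zero component in each eigenspace whose eigenvalue has modulus greater than one, and in no other. The same holds for $x'$ and modulus less than one. Decompose $\A\otimes\CC$ into generalized eigenspaces $\A_z$. The component of $u\wedge v$ in the summand $\A_\alpha\otimes\A_\beta$ of $\bigwedge^2(\A\otimes\CC)$ is $x_\alpha\otimes x'_\beta\neq0$. Since $\alpha\beta=\zeta$, the element $u\wedge v$ has a non-zero component in the generalized $\zeta$-eigenspace.

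Stallings' sequence \cite{St} for $N\to N/N_2$ gives a $T$-equivariant exact sequence
\[
H_2(N;\CC)\longrightarrow {\textstyle\bigwedge^2}(\A\otimes\CC)\longrightarrow (N_2/N_3)\otimes\CC\longrightarrow0,
\]
in which $u\wedge v$ maps to $[u,v]$, up to sign. The first term is a quotient of $H_2(V;\CC[T^{\pm1}])$. On this module $T-\zeta$ is surjective, because $H_2(V;\CC_\zeta)=0$. So the finite-dimensional image of the first map does not have $\zeta$ as an eigenvalue. It follows that $\lambda$ has a non-zero component in the generalized $\zeta$-eigenspace of $(N_2/N_3)\otimes\CC$.

\smallskip
\noindent\emph{Step 3: the infection curve survives in $\Gamma$.} The meridian $c'$ of $E(A_m)\subset M(L)$ is a parallel of $c$. It is null-homologous, so $\pi_1(E(A_m))$ maps into $N$. The longitude of $A_m$ lies in the second derived subgroup of its knot group, and therefore maps into $N_3$. This longitude is the meridian of $c$. Hence, modulo $N_3$, the curve $c'$ is conjugate to $[\lambda,y]^{\pm1}$, just as it was before the infection.

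Since $e(y)=\pm n$, the commutator $[\lambda,y]$ represents $(1-T^{\pm n})\lambda$ in $N_2/N_3$. The operator $1-T^{\pm n}$ is invertible on the generalized $\zeta$-eigenspace, because $\zeta^n=-1$. By Step 2, $c'$ has infinite order in $N_2/N_3$, so $\phi(c')\neq1$. Also $c'$ normally generates $\pi_1(E(A_m))$, so the image of this group lies in the abelian image of $N_2$.

\smallskip
Steps 1--3 apply to each of the $a$ summands $K_m$. The image of $\pi_1(E(L'))$ in $\Gamma$ is infinite cyclic by construction. Moreover $\rho_0(L')=0$, since the Alexander polynomial of $L'$ has no roots on the unit circle. Now $L$ is obtained from $aR_m$ by $a$ infections by $A_m$ and one infection by $L'$ along a meridian. By ($\rho$1) and ($\rho$2),
\[
0=\rho(M(L),\phi)=\rho(M(aR_m),\phi_0)+a\,\rho_0(A_m).
\]
By ($\rho$3), the first term on the right has absolute value at most $aC\operatorname{cr}(R_m)$. This contradicts \eqref{eq:large}.

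So $G\cong\Z^\infty$ injects into $\C^{top}/\N$. If an operator of non-zero winding number takes two elements of a coset of $G$ to the same class in $\C^{top}$, then their difference lies in $G$ and maps into $\N$. Hence they are equal.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{itemize}
\item[1.] Can an exotic $4$-sphere satisfy $Z\#Z\cong Z$?

A negative answer would make the Mazur operator weakly injective on $\C$. In the setting of Theorem~\ref{thm:main}d., Proposition~\ref{prop:absorb} with $Y=S^4$ shows that $K$ is slice if and only if $Z$ is standard.

\item[2.] Does some form of Theorem~\ref{thm:main}d.\ hold for arbitrary $J$?

Our proof does not extend, because the pattern \eqref{eq:reduction} need not be meridional when $J$ is knotted.

\item[3.] Does Theorem~\ref{thm:main}a.\ hold in the topological category?

One direction follows from Proposition~\ref{prop:forward}. The proof of the other uses a Morse function on the sphere.

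\item[4.] For odd $n$, must a knot whose trace contains a sphere of degree $n$ be slice?

By Theorem~\ref{thm:main}a., this is equivalent to the injectivity on $\C$ of every operator of winding number $n$. The case $n=1$ is the $0$-shake slice problem.
\end{itemize}

\end{document}
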